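\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

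\title{Two-legged shtukas and a pencil of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Logan and Weinstein: a nonisotrivial
elliptic curve over $\F_q(t)$ with tame fibers and conductor of degree 4 is
2-modular. One argument covers all such curves in all characteristics, and it
shows that tameness is unnecessary. We describe shtukas by means of the pencil
of conics through the conductor, and use a functional equation to identify the
cohomology of the resulting K3 surfaces. The modular parametrization needed in
the proof is obtained from the Frobenius isogeny.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=\PP^1$ over a finite field $\F_q$ of characteristic $p$, and let $E$ be
a nonisotrivial elliptic curve over $\F_q(X)$, with conductor $N$. This article
concerns algebraic correspondences between the square of $E$ and a stack of
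shtukas.

\subsection{Shtukas with two legs, and the statement of the theorem}

Put $U=X\smallsetminus N$, and let $\E\to U$ be the smooth model of $E$. A
$\Gamma_0(N)$-structure on a rank 2 bundle $\caF$ is a line subbundle of
$\caF\vert_N$. Write
\[ \Sht^2=\Sht^2_{\PGL_2}(\Gamma_0(N))\to U^2 \]
for the stack of shtukas with two legs. Over an algebraically closed field $R$,
a point with distinct legs $x,y$ is a map
\[ f\colon \caF\to(\Fr_R^*\caF)(1) \]
of rank 2 bundles with $\Gamma_0(N)$-structure on $X_R$, whose determinant has
divisor $x+y$. It is taken up to twisting $\caF$ and scaling $f$.

Let $F=\F_q(x,y)$ be the function field of $U^2$, and let $\eta=\Spec F$. The
fiber $\Sht^2_\eta$ is a smooth Deligne--Mumford stack of dimension 2
\cite{Var}, and the fiber of $\E^2$ is $A=E_x\times E_y$. A 2-dimensional cycle
$Z$ on $\Sht^2_\eta\times A$ induces a map
\[ p_Z\colon H^2_c(\Sht^2_{\overline\eta},\Q_\ell)\to
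H^1(E_{x,\overline\eta},\Q_\ell)\otimes H^1(E_{y,\overline\eta},\Q_\ell)
\qquad(\ell\neq p). \]

\begin{defn}[{\cite[\S1.2]{LW}}]
The curve $E$ is {\em 2-modular} if $p_Z$ is surjective for some such $Z$ with
rational coefficients.
\end{defn}

\begin{rmk}
The correspondence over $U^2$ is the Zariski closure of $Z$, as in
\cite[\S1.4]{LW}, and its fiber dimension is measured at $\eta$. The definition
in \cite{LW} is worded with properness over $U^2$. We read this as properness
over $\Sht^2$, which is automatic, because the cycles constructed there
dominate a non-proper space of shtukas. That definition also permits fixed
legs; neither proof needs them in the final correspondence.
\end{rmk}

\begin{thm}\label{ThmMain}
If $\deg N=4$, then $E$ is 2-modular.
\end{thm}

An extremal rational elliptic fibration has conductor of degree 4. Thus Theorem
\ref{ThmMain} contains the main theorem of Logan and Weinstein \cite{LW}, which
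is the case of tame fibers.

\subsection{Relation to earlier work}

The first 2-modular curve was found by Elkies and Weinstein, see
\cite[\S2.5]{LW} and \cite{dFF}. Logan and Weinstein then constructed a
``coincidence map'' from shtukas with two legs to shtukas with one. Combined
with Drinfeld's modular parametrization, it maps $\Sht^2$ onto a quadratic base
change of $\E$, which is a K3 surface. They join this surface to a Kummer
surface by a chain of Jacobian fibrations. To identify the Kummer surface they
use the cohomology of $\Sht^2$, the classification of extremal fibrations, and
calculations in the individual cases.

We keep their K3 surface. The bundle $\caH$ and the matrices of
\S\ref{sec:coincidence} are also theirs, and Proposition \ref{PropShtukas}
recasts their coincidence map in plane geometry. Like them, we use the lifting
of K3 surfaces to characteristic 0, Morrison's theorem on Shioda--Inose
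structures, and Zarhin's isogeny theorem. Lemma \ref{LemLattice} is a uniform
substitute for the pairs of $\mathrm{II}^*$ fibers that they, following Kuwata,
exhibit case by case.

The product formula of \S\ref{sec:product} is a form of the Hecke eigenvalue
equation on the four-punctured line, studied by Kontsevich \cite{Kon} and uit
de Bos \cite{uB}. Its kernel is written in essentially our form in \cite{GMRS},
and the sums over lines used to prove it go back to Drinfeld \cite{Dri}.

No result of \cite{LW} is used below. The proof needs no classification, no
chain of Jacobian fibrations, and no information on the cohomology of shtukas
or of Drinfeld modular curves. We do not reprove the other theorems of
\cite{LW}, on finite morphisms to Kummer surfaces and on 3-modularity.

\subsection{Strategy of proof}

Embed $X$ in $\PP^2$ as a conic, and let $B\cong\PP^1$ be the pencil of conics
through $N$. A general line in $\PP^2$ is a double cover of $B$. Let $L$ be the
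line through $x$ and $y$, and let $Y$ be the surface formed by the lines through
$a$ and $\Fr(a)$, for $a\in X$. After a constant field extension we identify $B$
with $X$, and let $S$ be the base change to $L$ of an elliptic surface isogenous
to $\E$. There are three steps.
\begin{enumerate}
\item A $2\times2$ determinant turns points of $Y\times_BL$ into shtukas
(\S\ref{sec:conics}).
\item There is a correspondence $\Gamma$ identifying $H^1(E_x)\otimes H^1(E_y)$
with the transcendental part of $H^2(S)$ (\S\ref{sec:K3}).
\item At $(x,y)=(a,\Fr(a))$, the correspondence $\Gamma$ carries the Frobenius
isogeny to a section of infinite order. This section is a map from $Y$ to the
elliptic surface, so $Y\times_BL$ dominates $S$. A positivity argument then
descends the resulting cycle to $\F_q$ (\S\ref{sec:verification}).
\end{enumerate}

\subsection{Conventions}

From now on $\deg N=4$ and $k=\overline\F_q$. Cohomology is geometric, with
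coefficients in $\Q_\ell$, and cycles have rational coefficients. Standard facts
on elliptic surfaces may be found in \cite{SS}.

Let $\sigma=H^1(E)$, a lisse sheaf on $U$. Its geometric monodromy group is open
in $\SL_2(\Z_\ell)$ \cite{Igu}. Therefore:
\begin{quote}
$(*)$ For every open subgroup of $\Gal(\overline F/F)$, the Zariski closure of
its image on $\sigma_x\oplus\sigma_y$ contains $\SL_2\times\SL_2$.
\end{quote}
In particular $\sigma_x\otimes\sigma_y$ is absolutely irreducible under every
open subgroup. A copy of it in the $H^2$ of a surface thus meets the span of the
divisor classes trivially.

\section{The stack of shtukas and a pencil of conics}
\label{sec:conics}

The purpose of this section is to parametrize an open part of $\Sht^2_\eta$ by
an explicit surface.

\subsection{The pencil, and its restriction to a line}

\begin{lm}
Some point of $X(k)$ has multiplicity 1 in $N$.
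\end{lm}

\begin{proof}
Otherwise $N=2v_1+2v_2$ with $v_1\neq v_2$, or $N=4v$. In the first case
$\sigma$ is tame on $\mathbf G_m$, so its geometric monodromy is abelian. In the
second case $j(E)$ has a pole at $v$. So $E$ is locally a Tate curve twisted by
a wild quadratic character, and $p=2$. By Artin--Schreier theory the character
extends to $X_k\smallsetminus v=\mathbf A^1$. The corresponding twist of
$\sigma$ is tame on $\mathbf A^1$, hence constant. Both conclusions contradict
$(*)$.
\end{proof}

Choose a coordinate $T$ on $X_k$ with its pole at such a point. Then $N$ is the
sum of $\infty$ and the zeros of a cubic $P=T^3+p_2T^2+p_1T+p_0$.

Embed $X$ in $\PP^2$ by $\OO(2)$, and write $L_{a,b}$ for the line cutting out
the divisor $a+b$. The conics containing the subscheme $N$ form a pencil $B$, of
which $X$ is a member. Let
\[ c\colon\PP^2\smallsetminus N\to B \]
send a point to the conic through it. These objects are defined over $\F_q$.

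Over $k$, take coordinates $(w_0:w_1:w_2)$ with $X=\{(1:T:T^2)\}$. Then $c$ is
given by
\[ z=\frac{w_1w_2+p_2w_1^2+p_1w_0w_1+p_0w_0^2}{w_0w_2-w_1^2}, \]
and we identify $B_k$ with $X_k$ by $z=T$. The line $L_Q$ through the zeros of a
monic quadratic $Q$ is parametrized by $s\mapsto(1:s:s^2-Q(s))$. On it, $c$
becomes
\begin{equation}\label{EqCover}
z_Q(s)=s-\frac{P(s)}{Q(s)}.
\end{equation}
Let $\Omega\subset\mathbf A^2$ be the open set of separable $Q$ such that
$Q(e)\neq0$ and $Q(e)\neq P'(e)$ for each root $e$ of $P$. For $Q\in\Omega$ the
map $z_Q$ has degree 2 and is \'etale over $N$. Indeed, its fibers over $\infty$
and $e$ are cut out by the binary quadratics $Q$ and
$(s-e)\bigl(Q-P/(s-e)\bigr)$.

We let a pair of points of $X$ stand for the quadratic vanishing on it. Write
$a'=\Fr(a)$, where $\Fr$ is the $q$-Frobenius endomorphism of $X$, and let
$\xi=(a,a')$ be the generic point of its graph. Then $\xi$ lies in $\Omega$,
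since $(e-T(a))(e-T(a'))$ is a product of functions of degrees 1 and $q$, and so
is not constant.

\subsection{From conics to shtukas}
\label{sec:coincidence}

Define
\[ Y=\{(a,u)\in X\times(\PP^2\smallsetminus N): u\in L_{a,a'}\},\qquad
L=L_{x,y},\qquad W=Y_F\times_{B_F}L, \]
where both maps to $B$ are given by $c$. A point of the surface $W$ is a triple
$(a,u,s)$ such that $u\in L_{a,a'}$ and $s\in L$ lie on the same conic of the
pencil. The projection $W\to Y_F$ is a generically \'etale double cover.

\begin{prop}\label{PropShtukas}
There are a smooth dense open $W^\circ\subset W$ and a finite morphism $\iota$
over $F$ from $W^\circ$ to an open subscheme of $\Sht^2_\eta$, which is
bijective on geometric points.
\end{prop}

\begin{proof}
We work at a generic point $(a,u,s)$ of $W$ and spread out. Fix an equation
$h\in H^0(X,\OO(4))$ of $N$, and let $\gamma$ be the equation of the conic
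$c(u)$ with $\gamma\vert_X=h$. As $c(u)$ is transcendental over $F(a)$, this
conic is smooth and meets $L_{a,a'}$ and $L$ in four distinct points
$u,\overline u$ and $s,\overline s$. Let $\beta_1,\beta_2$ be equations of these
two lines. Let $\alpha$ and $\delta$ be equations of the lines through $u,s$ and
through $\overline u,\overline s$. The conics through the four points form a
pencil, so after scaling we have $\gamma=\alpha\delta-\beta_1\beta_2$.

Restrict this identity to $X$. With $\caH=\OO\oplus\OO(-2)$, it says that the
determinant of
\[ g=\begin{pmatrix}\alpha&h\\1&\delta\end{pmatrix}\colon\caH\to\caH(2) \]
has divisor $a+a'+x+y$. Give $\caH$ the $\Gamma_0(N)$-structure defined by its
second summand. This is preserved by $g$.

At $a$ and $a'$ we have $\alpha\delta=h\neq0$, so neither $\ker g(a)$ nor
$\operatorname{im}g(a')$ is a coordinate axis. Let $\caF\supset\caH$ be the
elementary modification at $a$ along $\ker g(a)$. Let $\caG\subset\caH(2)$
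consist of the sections whose value at $a'$ lies in $\operatorname{im}g(a')$.
Then $g$ induces $f\colon\caF\to\caG$, whose determinant has divisor $x+y$. Both
$\caG$ and $(\Fr^*\caF)(1)$ are obtained by enlarging $\caH(1)$ at $a'$ along a
line which is not an axis. The diagonal automorphisms of $\caH$ permute these
lines transitively. Hence $\caG\cong(\Fr^*\caF)(1)$ compatibly with level
structures, and $f$ is a shtuka. This defines $\iota$.

We now recover $(a,u,s)$ from the shtuka, normalized by $\deg\caF=-1$. The
summands $\OO$ and $\OO(-2)$ remain subbundles of $\caF$, with quotients
$\OO(-1)$ and $\OO(1)$. The first is therefore the only line subbundle of degree
0. The second is the only one of degree $-2$ inducing the level structure,
because any such subbundle maps to $\OO(1)$ by a cubic form vanishing on $N$.
Thus the shtuka determines $\caH\subset\caF$ with its decomposition, and hence
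$a$. It then determines $g$ up to constant diagonal matrices on either side, and
hence the line $\alpha=0$. That line meets $L_{a,a'}$ in $u$ and $L$ in $s$.

The same argument shows that an automorphism of $\caF$ preserving the level
structure is diagonal. It fixes $\ker g(a)$, so it is scalar. Thus $\iota$ is
injective on geometric points, and its image has trivial stabilizers. Source and
target are smooth of dimension 2, so the proposition follows on shrinking
$W^\circ$.
\end{proof}

\section{A correspondence between a K3 surface and $E_x\times E_y$}
\label{sec:K3}

\subsection{The family of K3 surfaces}

We first choose a convenient member of the isogeny class of $E$. Since
$\deg N=4$, the Grothendieck--Ogg--Shafarevich formula shows that the
$L$-function of $E$ is 1 over every constant field extension. Hence every curve
isogenous to $E$ has finite Mordell--Weil group over $k(T)$.

\begin{lm}\label{LemChoice}
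Over $k(T)$, the curve $E$ is isogenous to a curve $E'$ with cyclic
Mordell--Weil group whose minimal elliptic surface $\E'$ is rational.
\end{lm}

\begin{proof}
If $j(E)$ is a $p$th power then $E$ is a Frobenius pullback, so after an isogeny
$j(E)$ is separable. For such a curve the minimal discriminant satisfies
$\deg\Delta\leq6(\deg N-2)=12$ by \cite{PS}, and the surface is rational. (Skip
this step if the surface is rational to begin with.) Isogenies of degree prime
to $p$ preserve the Hodge bundle, and hence rationality.

The $p$-part of the Mordell--Weil group is always cyclic. Let $l\neq p$ be
prime. Suppose that every curve related to $E$ by an isogeny of $l$-power degree
had all its $l$-torsion rational. Then every lattice adjacent to a stable
lattice in $V_l(E)$ would be stable, and so all lattices would be. Galois would
act by scalars, contrary to $(*)$. So an isogeny of $l$-power degree makes the
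$l$-part cyclic, and it leaves the other parts unchanged.
\end{proof}

Fix a finite extension $\F_0$ of $\F_q$ over which $T$, $E'$ and the isogeny are
defined, and over which the multiplicative reduction at $\infty$ is split.
Regard $\E'$ as fibered over $B$, and put
\[ S_Q=\E'\times_BL_Q\qquad(Q\in\Omega). \]
The double cover $L_Q\to B$ is \'etale over $N$, so the $S_Q$ form a smooth
projective family of elliptic K3 surfaces. The zero section and the fiber
components span a lattice of rank $2+8+8$. Its orthogonal complement in
$H^2(S_Q)$ is
\[ \caV_Q=H^1(L_Q,z_Q^*\sigma), \]
where $\sigma$ is extended across $N$ by its inertia invariants. These spaces
form a lisse sheaf $\caV$ of rank 4 on $\Omega$, pure of weight 2, with
$\caV^\vee\cong\caV(2)$. Write $S$ and $V$ for the fibers at $(x,y)$.

\begin{thm}\label{ThmGamma}
There is a correspondence $\Gamma$ from $A$ to $S$, defined over $\F_0(x,y)$,
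which maps $\sigma_x\otimes\sigma_y$ isomorphically onto $V$ and kills the other
K\"unneth summands of $H^2(A)$.
\end{thm}

We first find the isomorphism, and then show that it is algebraic.

\subsection{The product formula}
\label{sec:product}

Let $\F/\F_0$ be an extension with $\nu$ elements. Write the $L$-series of $E'$
over $\F(T)$, without its factor at $\infty$, as $\sum_D\lambda(D)t^{\deg D}$,
where $D$ runs over monic polynomials. Abbreviate $\lambda(T-z)$ to
$\lambda(z)$.

\begin{lm}\label{LemLines}
For distinct $s,z\in\F$ with $P(s)\neq0$, we have
\[ \sum_{Q(s)=P(s)/(s-z)}\lambda(Q)=-\nu\lambda(z)-\lambda(s), \]
where the sum is over monic quadratics $Q\in\F[T]$.
\end{lm}

\begin{proof}
For a character $\chi$ of $\F^\times$, extended by $\chi(0)=0$, put
\[ \sum_D\chi(D(s))\lambda(D)t^{\deg D}=1+b_1t+b_2t^2+\cdots. \]
Multiply the asserted identity by $\chi(P(s)/(s-z))$ and sum over $z\neq s$. By
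Fourier inversion it suffices to prove
\begin{equation}\label{EqFE}
b_2=-\nu\,\chi(P(s))\,\overline{b_1}\quad(\chi\neq1),\qquad
b_2=-\nu b_1-(\nu-1)\lambda(s)\quad(\chi=1).
\end{equation}
For $\chi=1$ the series is $(1-t)(1-\lambda(s)t+\nu t^2)$, because the complete
$L$-function is 1. This gives the second formula.

Let $\chi\neq1$. We also write $\chi$ for the Hecke character
$D\mapsto\chi(D(s))$, which has conductor $(s)+(\infty)$ and $L$-function 1. The
conductor of $\sigma\otimes\chi$ has degree $3+2+2$, and our series is its
complete $L$-function. So the series is a cubic whose inverse roots have
absolute value $\nu$ \cite{WeilII}. It follows that
$b_2=b_3\overline{b_1}/\nu^2$.

The number $b_3/\nu^3$ is the global root number, which is the product of the
local ones \cite[\S9]{Del}. Normalize $\sigma$ to have trivial determinant. For
unramified $\rho'$ one has
\[ \eps_v(\rho\otimes\rho')=\eps_v(\rho)^{\dim\rho'}
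\det\rho'(\varpi_v)^{a(\rho)+n_v\dim\rho}, \]
where $a(\rho)$ is the conductor exponent and $n_v$ is the level of the additive
character \cite[\S\S3.4, 4.1]{Tate}. At each $v\neq\infty$ one of $\sigma,\chi$
is unramified, so
\[ \eps_v(\sigma\otimes\chi)
=\eps_v(\sigma)\,\eps_v(\chi)^2\,\chi(\varpi_v)^{\operatorname{ord}_vP}. \]
At $\infty$ the representation $\sigma\otimes\chi$ has no inertia invariants, so
we may replace $\sigma$ by its semisimplification, which is unramified. Thus
$\eps_\infty(\sigma\otimes\chi)=\eps_\infty(\chi)^2$, whereas
$\eps_\infty(\sigma)=-1$. The global root numbers of $\sigma$ and $\chi$ are 1,
since their $L$-functions are 1. Taking the product over $v$ gives
$b_3=-\nu^3\chi(P(s))$, which proves \eqref{EqFE}.
\end{proof}

The exchange of factors descends $\sigma\boxtimes\sigma$ to a lisse sheaf
$\sigma^{(2)}$ on $\Omega$, pure of weight 2, with trace function $\lambda(Q)$.

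\begin{prop}\label{PropProduct}
The sheaves $\sigma^{(2)}$ and $\caV$ are isomorphic over $\F_0$.
\end{prop}

\begin{proof}
We use the trace formula and Deligne's bound on weights \cite{WeilII}, letting
$\nu\to\infty$. Since $\sigma$ is geometrically irreducible,
$\sum_z\lambda(z)^2=\nu^2+O(\nu^{3/2})$. Multiply Lemma \ref{LemLines} by
$\lambda(z)$ and sum over $s$ and $z$. By \eqref{EqCover}, the result is
\[ \sum_{Q,s:\ P(s)Q(s)\neq0}\lambda(Q)\lambda(z_Q(s))=-\nu^4+O(\nu^{7/2}). \]
Frobenius has trace $-\sum_{s\in L_Q(\F)}\lambda(z_Q(s))$ on $\caV_Q$, where
$\lambda(\infty)=1$. Changing the range of summation to $Q\in\Omega(\F)$ and
$s\in L_Q(\F)$ affects $O(\nu^2)$ terms, each of size $O(\nu^{3/2})$. Hence
\[ \sum_{Q\in\Omega(\F)}
\operatorname{tr}\bigl(\Fr\mid\sigma^{(2)}_Q\otimes\caV_Q\bigr)
=\nu^4+O(\nu^{7/2}). \]
The groups $H^i_c(\Omega_k,\sigma^{(2)}\otimes\caV)$ with $i\leq3$ contribute
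$O(\nu^{7/2})$, so $H^4_c\neq0$. This group is dual to
$\Hom_{\Omega_k}(\sigma^{(2)},\caV)(4)$. Both sheaves have rank 4, and
$\sigma^{(2)}$ is absolutely irreducible on $\Omega_k$. So the $\Hom$ space is a
line spanned by an isomorphism. The estimate holds for every $\F$, so Frobenius
acts on $H^4_c$ by exactly $\nu^4$. The isomorphism is therefore defined over
$\F_0$.
\end{proof}

\subsection{The Shioda--Inose structure}

Let $\mathbf U$ be the hyperbolic plane, and take $E_8$ to be negative definite.
By Proposition \ref{PropProduct} and $(*)$, the geometric N\'eron--Severi
lattice $\NS(S)$ has rank 18.

\begin{lm}\label{LemLattice}
The lattice $\NS(S)$ contains $E_8^2$, and its discriminant is minus a square.
\end{lm}

\begin{proof}
In $\NS(\E')$, the orthogonal complement of the zero section and a fiber is
$E_8$. Let $R\subset E_8$ be spanned by the fiber components missing the zero
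section. Then $E_8/R$ is the Mordell--Weil group, which is cyclic, say of order
$n$. Each singular fiber occurs twice on $S$, and pullback sends
$v\in E_8\subset R\otimes\Q$ to $(v,v)$. So $\NS(S)$ contains with finite index
the lattice
\[ M=\mathbf U\oplus\{(v,v')\in E_8^2:v-v'\in R\}. \]
This has finite index in the unimodular lattice $\Lambda=\mathbf U\oplus E_8^2$,
which gives the claim about the discriminant.

As $\Lambda/M$ is cyclic, $M$ is defined in $\Lambda$ by one congruence
$(\,\cdot\,,w)\equiv0\pmod n$, with $0\neq w\in E_8^2$. Thus $M\supset w^\perp$.
The primitive vector on the line through $w$ has some norm $-2d<0$, and
$\mathbf U$ also contains a primitive vector of that norm. By Nikulin's theorem
\cite[Theorem 2.8]{Mor}, primitive vectors of equal negative norm in $\Lambda$
are equivalent under $O(\Lambda)$. Hence
$w^\perp\cong\langle2d\rangle\oplus E_8^2$.
\end{proof}

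We quote three theorems.
\begin{itemize}
\item[(a)] A K3 surface of finite height over a perfect field lifts to the Witt
ring together with its Picard group \cite[Corollary 4.2]{LM}.
\item[(b)] A complex algebraic K3 surface whose N\'eron--Severi lattice contains
$E_8^2$ has a Shioda--Inose structure \cite[Theorem 6.3]{Mor}. That is, it has a
rational map of degree 2 to the Kummer surface of an abelian surface, inducing
an isometry between its transcendental lattice and that of the abelian surface.
\item[(c)] Over a field finitely generated over $\F_p$, abelian varieties with
isomorphic rational Tate modules are isogenous \cite[Theorem 1.4]{Zar}.
\end{itemize}
Both (a) and (c) hold for every $p$.

\begin{proof}[Proof of Theorem \ref{ThmGamma}]
Choose $(x_0,y_0)$ in $\Omega$, with coordinates in a finite field $\F$, such
that $E_{x_0}$ and $E_{y_0}$ are ordinary. Proposition \ref{PropProduct} gives
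\[ \#S_{x_0,y_0}(\F)\equiv1+\lambda(x_0)\lambda(y_0)\not\equiv1\pmod p. \]
By the congruence formula \cite{Katz}, Frobenius is nonzero on
$H^2(S_{x_0,y_0},\OO)$. This is an open condition, so $S$ has height 1.

Lift $S_{\overline F}$ by (a) to $\widetilde S$, and identify an algebraic
closure of the fraction field with $\mathbf C$. By Lemma \ref{LemLattice}, (b)
applies. The N\'eron--Severi lattice of the resulting abelian surface has rank 2
and discriminant minus a square, so it represents zero. The abelian surface is
therefore isogenous to a product $\widetilde E_1\times\widetilde E_2$. We obtain
a correspondence identifying $H^1(\widetilde E_1)\otimes H^1(\widetilde E_2)$
with the transcendental part of $H^2(\widetilde S)$.

All this is defined over a finite extension of the fraction field. Inertia acts
trivially on $H^2(\widetilde S)$, hence by $\pm1$ on each
$H^1(\widetilde E_i)$. After a further extension the $\widetilde E_i$ thus have
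good reductions $E_i$. Specializing the correspondence \cite[\S20.3]{Ful} gives
an algebraic isomorphism $H^1(E_1)\otimes H^1(E_2)\to V$, defined over a finite
extension of $\F_0(x,y)$.

Now $V\cong\sigma_x\otimes\sigma_y$. By $(*)$, $\End V$ is a sum of four
nonisomorphic irreducible representations, of dimensions $1,3,3,9$. Its only
stable subspaces of dimension 4 are thus the algebras $\End\sigma_x$ and
$\End\sigma_y$. After renumbering, these are $\End H^1(E_1)$ and
$\End H^1(E_2)$. So $H^1(E_1)$ and $H^1(E_2)$ are twists of $\sigma_x$ and
$\sigma_y$ by characters, which have order at most 2 by the Weil pairing. By
(c), $E_1$ and $E_2$ are isogenous over $\overline F$ to $E_x$ and $E_y$.

Composing with these isogenies, and with the projector $([1]-[-1])/2$ on each
factor of $A$, we obtain $\Gamma$ over $\overline F$. By $(*)$ and Schur's
lemma, it acts as a multiple of the isomorphism of Proposition
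\ref{PropProduct}. All its conjugates over $\F_0(x,y)$ therefore act in the same
way, and we replace it by their average.
\end{proof}

\section{Verification of 2-modularity}
\label{sec:verification}

In this section we apply $\Gamma$ twice: first on the graph of Frobenius, to map
$W$ onto $S$, and then at the generic point.

\subsection{A modular parametrization from the Frobenius isogeny}

The line $L_\xi$ is the generic fiber of the family of lines defining $Y$. So a
section $m$ of $S_\xi\to L_\xi$ is the same as a rational map
$Y\dashrightarrow\E'$ over $B$. Let $[m]\in\caV_\xi(1)$ be the projection of its
divisor class, which is also its Kummer class. The map $m\mapsto[m]$ commutes
with homomorphisms of elliptic curves. By the Shioda--Tate isomorphism it is
injective on $E'(k(Y))\otimes\Q_\ell$.

Since $E$ is defined over $\F_q(X)$, there is a Frobenius isogeny
$\phi\colon E_a\to E_{a'}$. Both $A$ and $S$ have good reduction at $\xi$, so
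$\Gamma$ specializes to a correspondence $\Gamma_\xi$. It maps
$\sigma_a\otimes\sigma_{a'}$ isomorphically onto $\caV_\xi$.

\begin{prop}\label{PropParam}
The generic fiber of $Y\to B$ is geometrically irreducible. After multiplying
$\Gamma$ by a positive integer, there is a dominant rational map
$m\colon Y\dashrightarrow\E'$ over $B$, defined over $\F_0$, with
$[m]=\Gamma_\xi[\phi]$.
\end{prop}

\begin{proof}
The field $k(Y)$ is quadratic over $k(a,z)$. If it contained a proper algebraic
extension $K'$ of $k(z)$, it would equal $K'(a)$, and $S_\xi$ would descend from
$k(a)$ to $k$. But the Galois group of $k(a)$ acts nontrivially on
$\caV_\xi\cong\sigma_a^{\otimes2}$. So $k(z)$ is algebraically closed in $k(Y)$,
which is the first claim.

The class $[\phi]$ of the graph of $\phi$ has a nonzero component in
$\sigma_a\otimes\sigma_{a'}(1)$. Its image under $\Gamma_\xi$ is a nonzero
element of $\caV_\xi(1)$, represented by a divisor defined over $\F_0(a)$. Clear
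denominators, and sum this divisor on the generic fiber of $S_\xi\to L_\xi$. The
result is a section $m$ of infinite order with the required class. If
$m\colon Y\dashrightarrow\E'$ were not dominant, its coordinates would be
algebraic over $k(z)$. It would then lie in the finite group $E'(k(z))$.
\end{proof}

\subsection{Descent to $\F_q$, and the end of the proof}

By base change $m$ gives a dominant rational map $W\dashrightarrow S$, which we
again call $m$. Pulling back $\Gamma$ gives a cycle over $\F_0(x,y)$. We must
check that the sum of its conjugates is nonzero in cohomology. The reason is
that $\Gamma$ has been used twice, so that any sign introduced by conjugation
is squared.

For $\tau\in\Gal(\F_0/\F_q)$, denote conjugate objects by a superscript $\tau$.
The objects $B$, $Y$, $W$, $A$, $\xi$ and $\phi$ are their own conjugates.
Shrink $W^\circ$ so that every $m^\tau\colon W^\circ\to S^\tau$ is a morphism.
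Choose a smooth projective surface $\overline W\supset W^\circ_{\overline F}$ to
which they all extend.

\begin{lm}\label{LemPositive}
On $\sigma_x\otimes\sigma_y$ we have $m_*(m^\tau)^*\Gamma^\tau=\kappa_\tau\Gamma$
for a rational number $\kappa_\tau\geq0$. Moreover $\kappa_1>0$.
\end{lm}

\begin{proof}
Let $C$ be the smooth projective model of the geometric generic fiber of
$Y\to B$. Then $m$ and $m^\tau$ induce homomorphisms $\mu\colon\Jac C\to E'$ and
$\mu^\tau\colon\Jac C\to E'^\tau$. Put
\[ \theta=\mu\circ(\mu^\tau)^\vee\colon E'^\tau\to E'. \]
This is induced by the correspondence $(m^\tau,m)$, so it is defined over
$k(B)$. By functoriality it gives a map of lisse sheaves
$\theta_*\colon\caV^\tau\to\caV$ on a neighborhood of $\xi$.

On $S^\tau\times_LS$, compare the cycle $(m^\tau,m)_*[\overline W]$ with the
closure of the graph of $\theta$. They induce the same homomorphism between the
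generic fibers over $L$. Their difference is therefore rationally equivalent to
a combination of surfaces each of which fails to dominate $S^\tau$ or $S$. Such
surfaces kill $V^\tau$, by $(*)$. So $m_*(m^\tau)^*=\theta_*$ on $V^\tau$.

By Schur's lemma $\theta_*\Gamma^\tau=\kappa_\tau\Gamma$ for some
$\kappa_\tau\in\Q_\ell$. Specialize to $\xi$ and evaluate on $[\phi]$.
Proposition \ref{PropParam} and its conjugate give
$[\theta\circ m^\tau]=\kappa_\tau[m]$. Hence $\kappa_\tau$ is rational, and
$\theta\circ m^\tau=\kappa_\tau m$ in $E'(k(Y))\otimes\Q$. On Jacobians this
reads $\theta\mu^\tau=\kappa_\tau\mu$. Composing with $\mu^\vee$ gives
$\theta\theta^\vee=\kappa_\tau\mu\mu^\vee$, that is,
\[ \kappa_\tau=\deg\theta/\deg m\geq0. \]
Finally, $\kappa_1=\deg m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $Z_0$ be the pushforward of $(1\times m)^*\Gamma$ from $\F_0(x,y)$ to $F$.
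It is a 2-dimensional cycle on $A\times W^\circ$. It acts on
$\sigma_x\otimes\sigma_y$ by the map
\[ \Psi=\sum_\tau(m^\tau)^*\Gamma^\tau\colon
\sigma_x\otimes\sigma_y\to H^2(\overline W), \]
followed by restriction to $W^\circ$. Lemma \ref{LemPositive} gives
$m_*\Psi=(\sum_\tau\kappa_\tau)\Gamma$ with $\sum_\tau\kappa_\tau>0$, so $\Psi$
is injective. The kernel of $H^2(\overline W)\to H^2(W^\circ)$ is spanned by
divisor classes. By $(*)$, the map $\sigma_x\otimes\sigma_y\to H^2(W^\circ)$ is
still injective. Its Poincar\'e dual
\[ p_{Z_0}\colon H^2_c(W^\circ)\to\sigma_x\otimes\sigma_y \]
is therefore surjective.

Let $Z$ be the Zariski closure of $\iota_*Z_0$ in $\Sht^2_\eta\times A$. By
Proposition \ref{PropShtukas}, $\iota$ identifies $H^2_c(W^\circ)$ with the
$H^2_c$ of an open subscheme of $\Sht^2_\eta$. The map $p_{Z_0}$ is extension by
zero followed by $p_Z$. Hence $p_Z$ is surjective, and $E$ is 2-modular.
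\end{proof}

\end{document}
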